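\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\mad}{mad}

\begin{document}

\title{Coloring graphs with no highly connected subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that graphs with no $(k+1)$-connected subgraph are $(2.3+o(1))k$-colorable, and even $(2.3+o(1))k$-choosable. The previous bound was $3k-1$, and $2k$ colors may be needed. Such graphs can have minimum degree $\frac{17}{6}k-O(1)$, so the chromatic and degree thresholds for high connectivity are asymptotically different. The main ingredient is an inequality for fractional colorings, which also yields a Reed-type bound in terms of maximum average degree for all graphs.

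Penev, Thomass\'e, and Trotignon asked how large a cutset is needed to isolate a basic graph in a graph built by gluing along at most $k$ vertices. We show that the answer is $\Theta(k\log k)$.
\end{abstract}

\section{Introduction}

Throughout the paper, graphs are finite and simple. A graph is \emph{$(k+1)$-connected} if it has at least $k+2$ vertices and stays connected whenever at most $k$ of them are deleted. We are concerned with the quantitative side of the following theorem.

\begin{theorem}[Alon, Kleitman, Saks, Seymour, and Thomassen~\cite{AKSST}]
For all integers $k\geq1$ and $m\geq2$, there is a least integer $g(k,m)$ such that every graph of chromatic number at least $g(k,m)$ has a $(k+1)$-connected subgraph of chromatic number at least $m$.
\end{theorem}

After work of Chudnovsky, Penev, Scott, and Trotignon~\cite{CPST}, the bound $g(k,m)\leq\max\{m+2k-2,2k^2+1\}$ was obtained by Penev, Thomass\'e, and Trotignon~\cite{PTT}. Gir\~ao and Narayanan~\cite{GN} found the first linear bound. The term $2k^2+1$ was then lowered to $\lceil\frac{49}{16}k\rceil$ by Nguyen~\cite{Nguyen} and to $3k+1$ by Polavarapu~\cite{Pol}.

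These arguments need about $3k$ colors even if nothing is required of the subgraph except its connectivity. Let $f(k)=g(k,2)-1$ be the largest chromatic number of a graph with no $(k+1)$-connected subgraph. The known general bounds are
\[
2k\leq f(k)\leq 3k-1 .
\]
The lower bound comes from the construction in~\cite{AKSST}, as noted in~\cite{Nguyen}, and the upper bound follows from either of~\cite{Nguyen,KroneMin}. Bonnet et al.~\cite{Bonnet} showed that $f(2)=4$.

Here we prove that $f(k)\leq(2.3+o(1))k$, also for list coloring (Theorem~\ref{th:main}). This falls short of $2k$, which we believe to be the true value, and it does not bound the chromatic number of the subgraph that is found. It does, however, go well below the limit of greedy coloring. We isolate a set of $O(k)$ vertices that meets few edges, and we show that every coloring of the rest of the graph extends to it. The extension rests on an inequality for fractional colorings that holds in all graphs (Theorem~\ref{th:frac}). We also settle a question of~\cite{PTT} on extreme decompositions (Theorem~\ref{th:phi}).

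Section~\ref{sec:main} contains the statements and derives the main theorem from its ingredients. The remaining proofs occupy Sections~\ref{sec:sparse}--\ref{sec:phi}.

\section{Main results}\label{sec:main}

Let $G$ be a graph and let $U\subseteq V(G)$. We write $e(U)$ for the number of edges with both ends in $U$, and $i(U)$ for the number of edges with at least one end in $U$. The set of vertices outside $U$ with a neighbor in $U$ is $N(U)$, and $N[U]=U\cup N(U)$. A \emph{list assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of colors, and an \emph{$L$-coloring} is a proper coloring from these lists. A graph is \emph{$q$-choosable} if it has an $L$-coloring whenever all lists have size $q$.

\begin{theorem}\label{th:main}
For every $\eps>0$, there exists $k_0$ such that for all $k\geq k_0$, every graph with no $(k+1)$-connected subgraph is $\lceil(2.3+\eps)k\rceil$-choosable.
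\end{theorem}

Let us compare this with degree conditions. Mader~\cite{Mader72} proved that average degree $4k$ forces a $(k+1)$-connected subgraph, and he conjectured~\cite{Mader79} that $3k-1$ suffices. Krone~\cite{KroneMin} proved that minimum degree $3k-1$ suffices, and he constructed graphs of minimum degree $\frac{17}{6}k-O(1)$ with no such subgraph. Thus, no bound on degeneracy can imply Theorem~\ref{th:main}. We use the following step toward Mader's conjecture.

\begin{theorem}[Bernshteyn and Kostochka~\cite{BK}]\label{th:BK}
Let $k\geq2$. A graph on $n\geq\frac52k$ vertices with no $(k+1)$-connected subgraph has at most $\frac{19}{12}k(n-k)$ edges.
\end{theorem}

\subsection*{Small sets}

As in~\cite{PTT}, a \emph{cut-partition} of $G$ is a partition $(A,B,C)$ of $V(G)$ with $A,B\neq\emptyset$ and no edge between $A$ and $B$. Its \emph{order} is $|C|$. By following cut-partitions of order at most $k$, we turn Theorem~\ref{th:BK} into a local statement.

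\begin{theorem}\label{th:sparse}
For every $\eps>0$, there exists $K$ such that for all $k\geq2$, every non-null graph with no $(k+1)$-connected subgraph has a non-empty set $X$ of vertices with $|X|\leq Kk$ and $i(X)\leq(\frac{19}{12}+\eps)k|X|$.
\end{theorem}

\subsection*{Fractional coloring}

Let $R$ be a graph with a list assignment $L$, and for each color $\gamma$, let $V_\gamma=\{v:\gamma\in L(v)\}$. We define $\lambda(R,L)$ as the largest $\lambda$ for which there are random stable sets $I_\gamma\subseteq V_\gamma$, one for each color, such that
\[
\sum_\gamma\PP(v\in I_\gamma)\geq\lambda\qquad\text{for all }v\in V(R).
\]
The condition $\lambda(R,L)\geq1$ is the fractional version of $L$-colorability.

A \emph{cone} of $R$ is a pair $(X,Y)$ of disjoint, possibly empty, sets of vertices such that $X$ is a clique, every vertex of $X$ is adjacent to every vertex of $Y$, and $Y$ contains no stable set of size three. We denote by $\omega(R)$ the clique number of $R$, and by $\omega^*(R)$ the maximum of $|X|+\frac13|Y|$ over all cones.

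\begin{theorem}\label{th:frac}
Let $R$ be a non-null graph, let $L$ be a list assignment with non-empty lists, and let $\lambda=\lambda(R,L)$. Then some non-empty set $U\subseteq V(R)$ satisfies both of the following:
\begin{itemize}
\item[(a)] $\sum_{v\in U}|L(v)|\leq\lambda\left(\frac23(2e(U)+|U|)+\frac13\omega(R)|U|\right)$;
\item[(b)] $\sum_{v\in U}|L(v)|\leq\lambda\left(\frac35(2e(U)+|U|)+\frac25\omega^*(R)|U|\right)$.
\end{itemize}
\end{theorem}

When all lists equal $\{1\}$, the number $1/\lambda$ is the fractional chromatic number $\chi_f$. So part~(a) has the following consequence, where $\mad(G)$ is the largest average degree of a subgraph of $G$.

\begin{corollary}\label{cor:mad}
Every graph $G$ satisfies $\chi_f(G)\leq\frac23(\mad(G)+1)+\frac13\omega(G)$.
\end{corollary}

With the maximum degree in place of $\mad$, both coefficients can be taken to be $\frac12$. This is the fractional form of Reed's conjecture, proved in~\cite{MR}. Kelly and Postle~\cite{KP1} conjectured that every graph $G$ is $\lceil\frac12(\mad(G)+1+\omega(G))\rceil$-choosable, and they proved versions in which $\omega$ has a small positive coefficient~\cite{KP1,KP2}.

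\subsection*{Coloring}

For graphs on $O(k)$ vertices, part~(b) of Theorem~\ref{th:frac} has an integer counterpart.

\begin{theorem}\label{th:small}
For all $\eps>0$ and $K\geq1$, the following holds for all sufficiently large $k$. Let $H$ be a graph on at most $Kk$ vertices with no $(k+1)$-connected subgraph, and let $L$ be a list assignment with lists of size at most $3k$. If
\[
\sum_{v\in U}|L(v)|\geq\tfrac65e(U)+(\tfrac25+\eps)k|U|\qquad\text{for all }U\subseteq V(H),
\]
then $H$ has an $L$-coloring.
\end{theorem}

Let us see how the main theorem follows.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $\eps\leq\frac12$. Let $K\geq1$ be given by Theorem~\ref{th:sparse} for $\eps/2$. Take $k$ large enough that Theorem~\ref{th:small} applies with $\frac25\eps$ and $K$, and that $q=\lceil(2.3+\eps)k\rceil$ is at most $3k$. Let $G$ be a non-null graph with no $(k+1)$-connected subgraph and with lists of size $q$. We argue by induction on $|V(G)|$.

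Set $D=(\frac{19}{12}+\frac\eps2)k$, and let $X$ be a smallest non-empty set with $i(X)\leq D|X|$. Then $|X|\leq Kk$. For a non-empty $U\subseteq X$, let $b(U)$ be the number of edges between $U$ and $V(G)\sm X$. The minimality of $X$ gives $i(X\sm U)\geq D|X\sm U|$, and so
\[
e(U)+b(U)=i(X)-i(X\sm U)\leq D|U| .
\]
Color $G\sm X$ by induction. For $v\in X$, let $L(v)$ consist of the colors in the list of $v$ that appear on none of its neighbors. Then
\[
\sum_{v\in U}|L(v)|\geq q|U|-\tfrac65b(U)\geq\tfrac65e(U)+(q-\tfrac65D)|U|\geq\tfrac65e(U)+(\tfrac25+\tfrac25\eps)k|U| .
\]
By Theorem~\ref{th:small}, the coloring extends to $X$.
\end{proof}

The same proof turns any bound of $ckn$ edges in Theorem~\ref{th:BK}, with $c\leq2$, into a bound of $(\frac{6c+2}{5}+o(1))k$ colors. Krone's recent result that average degree $3.109k$ forces a $(k+1)$-connected subgraph~\cite{KroneAvg} therefore gives $2.27k$ colors for large $k$. The value conjectured by Mader gives $(2.2+o(1))k$.

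\subsection*{Extreme decomposition}

Let $\mathcal G$ be a hereditary class of graphs, and let $\mathcal G^k$ be its closure under gluing two graphs along a common induced subgraph on at most $k$ vertices. Following~\cite{PTT}, let $\varphi(k)$ be the least number such that, for every such $\mathcal G$, each graph $G\in\mathcal G^k\sm\mathcal G$ has a cut-partition $(A,B,C)$ with $G[A]\in\mathcal G$ and $|C|\leq\varphi(k)$. It is shown in~\cite{PTT} that $\frac14k\log_2k<\varphi(k)\leq2k^2-1$, and the order of $\varphi$ is left open. The lower bound turns out to have the correct order.

\begin{theorem}\label{th:phi}
For all positive integers $k$, $\varphi(k)\leq10k(1+\log_2k)$.
\end{theorem}

\subsection*{Open questions}

The main question is whether $f(k)=2k$. Our approach would give $f(k)=(2+o(1))k$ from Mader's conjectured bound together with a version of Theorem~\ref{th:frac}(b) in which both coefficients are $\frac12$. The present obstacle to such a version is that the proof in Section~\ref{sec:frac} makes no use of the structure of trees on six or more vertices. We also do not know whether the coefficients in Corollary~\ref{cor:mad} can both be $\frac12$, or whether $g(k,k+1)\leq ck$ for some $c<3$ and all large $k$.

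\section{Proof of Theorem~\ref{th:sparse}}\label{sec:sparse}

\begin{lemma}\label{l:side}
Let $k\geq2$, let $H$ be a graph with no $(k+1)$-connected subgraph, and let $A\subseteq V(H)$ satisfy $|N(A)|\leq k$. Then $i(A)\leq\frac{19}{12}k|A|$.
\end{lemma}

\begin{proof}
We may assume that $A\neq\emptyset$. Glue $3k$ copies of $H[N[A]]$ along $N(A)$. A $(k+1)$-connected subgraph of the resulting graph stays connected when $N(A)$ is deleted, so it would lie in a single copy. Hence there is none, and Theorem~\ref{th:BK} gives $3k\cdot i(A)\leq\frac{19}{12}k\cdot3k|A|$.
\end{proof}

We now move to smaller and smaller subgraphs while controlling a weight on their boundary. This device comes from~\cite{PTT}; see also the templates of~\cite{CPST,GN,Nguyen}. The difference is that our set $X$ is made from the small sides removed along the way.

\begin{proof}[Proof of Theorem~\ref{th:sparse}]
Choose an integer $t\geq4$ such that
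\[
\tfrac{19}{12}+\tfrac1t\leq\left(\tfrac{19}{12}+\eps\right)\left(1-\tfrac1t-\tfrac1{t-2}\right),
\]
and set $K=2t^2$ and $N=t^2k$. Let $G$ be the given graph. If $|V(G)|<N$, then $X=V(G)$ works by Lemma~\ref{l:side}. So assume that $|V(G)|\geq N$.

Consider pairs $(H,Z)$, where $H$ is an induced subgraph of $G$ and $Z\subseteq V(H)$. The \emph{weight} of a vertex of $Z$ is $k$, and the weight of any other vertex of $H$ is its number of neighbors outside $H$. The weight of the pair is the sum of these weights. The pair is \emph{admissible} if $|V(H)|\geq N$ and its weight is at most $tk^2$. Since $(G,\emptyset)$ is admissible, we may choose an admissible pair $(H_0,Z_0)$ with $|V(H_0)|$ minimum.

Starting from $(H_0,Z_0)$, we repeatedly modify the current pair $(H,Z)$. To \emph{peel} a set is to delete it from $H$ and from $Z$. If $|V(H)|\leq k+1$, we peel $V(H)$. Otherwise, $H$ has a cut-partition $(A,B,C)$ of order at most $k$, and we proceed as follows.
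\begin{itemize}
\item If one of $A$ and $B$, say $A$, has fewer than $N$ vertices, we peel $A$. The weight increases by at most $k|A|$.
\item Otherwise, we may assume that $A$ has weight at most that of $B$. We \emph{split}, that is, we replace $(H,Z)$ by $(H[A\cup C],(Z\cap A)\cup C)$.
\end{itemize}
We stop as soon as the set $P$ of peeled vertices has size at least $N$. This does happen, because $H$ has at least $N$ vertices at the start and after each split. At that point, $N\leq|P|<2N$.

If a split changes the weight from $w$ to $w'$, then $w'\leq w/2+k^2$. The minimality of $H_0$ gives $w'>tk^2$, and so $w-w'\geq w'-2k^2>(t-2)k^2$. If there is at least one split, then the weight after the last one exceeds the initial weight. Since the peelings add at most $k|P|$ in total, there are at most $|P|/((t-2)k)$ splits.

Let $X$ be obtained from $P$ by removing $Z_0$ and the sets $C$ used in splits. Since $|Z_0|\leq tk\leq|P|/t$, we have
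\[
|X|\geq\left(1-\tfrac1t-\tfrac1{t-2}\right)|P|>0 .
\]
At most $tk^2\leq k|P|/t$ edges join $X$ to $V(G)\sm V(H_0)$. Now consider an edge $uv$ of $H_0$ with $v\in X$. No split deletes $v$, and a split that deletes $u$ while $v$ is present would have $v\in C$. So the edge disappears during a peeling. By Lemma~\ref{l:side}, at most $\frac{19}{12}k|P|$ edges disappear in this way. Thus $i(X)\leq(\frac{19}{12}+\frac1t)k|P|\leq(\frac{19}{12}+\eps)k|X|$, and $|X|<2N=Kk$.
\end{proof}

\section{Proof of Theorem~\ref{th:frac}}\label{sec:frac}

We count the edges between pairs of color classes of an optimal fractional coloring. Many of the components formed by two classes have at least as many edges as vertices, and the task is to bound the number of small trees. For this we use a weighted form of a classical observation: the vertices whose only neighbor in a maximum stable set is a given vertex form a clique (see~\cite{Faj,MR}). A related count between pairs of color classes, also leading to the constant $\frac13$, appears for frozen colorings in~\cite{DeMeyer}.

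\subsection*{The dual weights}

The number $\lambda$ is the optimum of a linear program in the variables $\PP(I_\gamma=I)$, and $\lambda>0$ because the lists are non-empty. Fix optimal random sets $I_\gamma$. By duality and complementary slackness, there is a non-zero function $s:V(R)\to[0,\infty)$ such that:
\begin{itemize}
\item with probability one, $I_\gamma$ maximizes $s(I)=\sum_{v\in I}s(v)$ among the stable subsets $I$ of $V_\gamma$;
\item $\sum_\gamma\PP(v\in I_\gamma)=\lambda$ whenever $s(v)>0$.
\end{itemize}
We show that $U=\{v:s(v)>0\}$ satisfies the theorem. Deleting the other vertices from $R$ and from the sets $I_\gamma$ preserves these two properties, and it increases neither $\omega$ nor $\omega^*$. So from now on $V(R)=U$, and $\lambda$ keeps its value.

Fix a color $\delta$, a stable set $J\subseteq V_\delta$ of maximum weight, and a vertex $v\in J$. For $u\in N[v]\cap V_\delta$, set
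\[
\rho(u,v)=\frac{s(u)-s\big((N[u]\cap J)\sm\{v\}\big)}{s(v)} .
\]
If $S\subseteq N[v]\cap V_\delta$ is stable, then so is $(J\sm N[S])\cup S$. Hence
\[
s(S)\leq s(N[S]\cap J)\leq s(v)+\sum_{u\in S}s\big((N[u]\cap J)\sm\{v\}\big),
\]
that is, $\sum_{u\in S}\rho(u,v)\leq1$. It follows that
\[
X=\{u:\rho(u,v)\geq\tfrac23\}\quad\text{and}\quad Y=\{u:\tfrac13<\rho(u,v)<\tfrac23\}
\]
form a cone. Let $p(u,v)$ be $1$ for $u\in X$ and $0$ otherwise. Let $p^*(u,v)$ be $1$ for $u\in X$, $\frac13$ for $u\in Y$, and $0$ otherwise. Then
\begin{equation}\label{eq:cap}
\sum_up(u,v)\leq\omega(R)\qquad\text{and}\qquad\sum_up^*(u,v)\leq\omega^*(R).
\end{equation}

\subsection*{Pairs of color classes}

Let $(\gamma,\delta)$ be an ordered pair of colors, possibly equal. Let $I$ and $J$ be independent random sets, distributed as $I_\gamma$ and $I_\delta$. Let $F_{\gamma\delta}$ be the bipartite graph whose sides are disjoint copies of $I$ and $J$, with $u\in I$ adjacent to $v\in J$ when $u\in N_R[v]$. In particular, the two copies of a vertex of $I\cap J$ are adjacent.

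A vertex of $F_{\gamma\delta}$ is \emph{free} if its list contains both $\gamma$ and $\delta$. For a union $T$ of components of $F_{\gamma\delta}$, let $e(T)$ be its number of edges and $n(T)$ its number of free vertices. Let $p(T)$ be the sum of $p(u,v)$ over all ordered pairs $(u,v)$ of adjacent vertices of $T$ with $u$ free. Here $p(u,v)$ is computed with respect to the stable set and the color on the side of $v$. Define $p^*(T)$ in the same way.

\begin{lemma}\label{l:comp}
Every component $T$ of $F_{\gamma\delta}$ satisfies
\[
e(T)\geq\tfrac34n(T)-\tfrac14p(T)\qquad\text{and}\qquad e(T)\geq\tfrac56n(T)-\tfrac13p^*(T).
\]
\end{lemma}

\begin{proof}
If $T$ has a cycle or a vertex that is not free, then $e(T)\geq n(T)$. So assume that $T$ is a tree whose vertices are all free. Then $e(T)=n(T)-1$, and we must show that
\begin{equation}\label{eq:tree}
n(T)+p(T)\geq4\qquad\text{and}\qquad n(T)+2p^*(T)\geq6 .
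\end{equation}
Exchanging the two sides of $T$ between $I$ and $J$ produces a stable subset of $V_\gamma$ and a stable subset of $V_\delta$. Both $I$ and $J$ have maximum weight, so the two sides of $T$ have equal weight. As $s$ is positive, $T$ has at least two vertices.

Call a vertex $v$ of $T$ \emph{central} if all vertices of $T$ are at distance at most two from it. In that case, the neighbors of $v$ form one side of $T$, and their sets of other neighbors partition the remaining side minus $v$. Since the sides have equal weight,
\begin{equation}\label{eq:central}
\sum_{u\in N_T(v)}\rho(u,v)=1 .
\end{equation}

If $T$ is a star, then it has at least two leaves, and each is central. By~\eqref{eq:central}, $p^*(T)\geq p(T)\geq2$, and~\eqref{eq:tree} holds. Otherwise $n(T)\geq4$, which gives the first inequality of~\eqref{eq:tree}. For the second, we may assume that $n(T)\leq5$.

Let $v$ be a central vertex of degree two. By~\eqref{eq:central}, either one of the two numbers $\rho(u,v)$ is at least $\frac23$, or both are greater than $\frac13$. So $v$ contributes at least $\frac23$ to $p^*(T)$. If $n(T)=4$, then $T$ is a path and has two such vertices, so $n(T)+2p^*(T)\geq4+\frac83$. If $n(T)=5$, then $T$ is a path or a claw with one edge subdivided. Each of these has one such vertex, so $n(T)+2p^*(T)\geq5+\frac43$.
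\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:frac}]
Every vertex $v$ satisfies $\sum_\gamma\PP(v\in I_\gamma)=\lambda$, and $I$ and $J$ are independent. Therefore
\[
\sum_{\gamma,\delta}\EE\,e(F_{\gamma\delta})=\lambda^2(2e(U)+|U|)
\qquad\text{and}\qquad
\sum_{\gamma,\delta}\EE\,n(F_{\gamma\delta})=2\lambda\sum_{v\in U}|L(v)| .
\]
Next, fix $\delta$, $J$, and $v\in J$. The number $p(u,v)$ does not depend on $\gamma$ or $I$. So the expected contribution of the pairs $(u,v)$ with $u\in I$, summed over $\gamma$, is $\lambda\sum_up(u,v)$, which is at most $\lambda\omega(R)$ by~\eqref{eq:cap}. We have $\sum_\delta\EE|I_\delta|=\lambda|U|$, and the pairs with $v\in I$ are symmetric. The same reasoning applies to $p^*$. Thus
\[
\sum_{\gamma,\delta}\EE\,p(F_{\gamma\delta})\leq2\lambda^2\omega(R)|U|
\qquad\text{and}\qquad
\sum_{\gamma,\delta}\EE\,p^*(F_{\gamma\delta})\leq2\lambda^2\omega^*(R)|U| .
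\]
Summing Lemma~\ref{l:comp} over all components and all pairs of colors, we obtain
\begin{align*}
\lambda^2(2e(U)+|U|)&\geq\tfrac32\lambda\sum_{v\in U}|L(v)|-\tfrac12\lambda^2\omega(R)|U|,\\
\lambda^2(2e(U)+|U|)&\geq\tfrac53\lambda\sum_{v\in U}|L(v)|-\tfrac23\lambda^2\omega^*(R)|U| .
\end{align*}
These are (a) and (b).
\end{proof}

\section{Proof of Theorem~\ref{th:small}}\label{sec:small}

We first show that a graph with no $(k+1)$-connected subgraph contains no large approximate cone. A \emph{non-edge} is a pair of distinct non-adjacent vertices.

\begin{lemma}\label{l:cone}
For all $0<\beta\leq1$ and $K\geq1$, there exists $\xi>0$ such that the following holds for all $k\geq4/\beta$. Let $H$ be a graph on at most $Kk$ vertices with no $(k+1)$-connected subgraph, and let $X,Y\subseteq V(H)$ be disjoint. Suppose that at most $\xi k^2$ non-edges of $H[X\cup Y]$ meet $X$, and that $Y$ contains at most $\xi k^3$ stable triples. Then $|X|+\frac13|Y|\leq(1+\beta)k$.
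\end{lemma}

\begin{proof}
Set $\theta=\beta/4$ and $\xi=\theta^3/(8K+8)$. We claim that
\begin{equation}\label{eq:near}
\text{a set $W$ with at most $\theta^2k^2$ non-edges has size at most $k+4\theta k$.}
\end{equation}
Indeed, at most $2\theta k$ vertices of $W$ have more than $\theta k$ non-neighbors in $W$. The others either number at most $k+1\leq k+2\theta k$, or induce a graph with a cut-partition $(A,B,C)$ of order at most $k$. In the latter case, $|A|,|B|\leq\theta k$. This proves~\eqref{eq:near}.

There are at most $(K+1)\xi k^3$ stable triples in $X\cup Y$. Call a vertex of $X\cup Y$ \emph{bad} if it lies in more than $\theta^2k^2/2$ of them, or if it has more than $\theta k$ non-neighbors in $X$. The number of bad vertices is at most $(6(K+1)/\theta^2+2/\theta)\xi k\leq\theta k$. If at most $k+1$ vertices of $X\cup Y$ are not bad, we are done. Otherwise, the graph that they induce has a cut-partition $(A,B,C)$ of order at most $k$.

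A vertex of $B$ is not bad and has no neighbor in $A$. So $|A\cap X|\leq\theta k$, and $A$ contains at most $\theta^2k^2/2$ non-edges. Since $\xi\leq\theta^2/2$, we may apply~\eqref{eq:near} to $A\cup X$, and we get $|A\cap Y|\leq k+4\theta k-|X|$. The same bounds hold for $B$. It follows that $|C\cap X|\geq|X|-3\theta k$, and so $|C\cap Y|\leq k+3\theta k-|X|$. Adding the bad vertices, we obtain $|Y|\leq3(k-|X|)+12\theta k$, as required.
\end{proof}

We round a fractional coloring by means of Szemer\'edi's regularity lemma, in the spirit of the work of Haxell and R\"odl~\cite{HR} on fractional packings. The \emph{density} of a pair $(P,Q)$ of disjoint vertex sets is the number of edges between them divided by $|P||Q|$. The pair is \emph{$\eta$-regular} if its density changes by at most $\eta$ when we pass to subsets of sizes at least $\eta|P|$ and $\eta|Q|$. We use the following standard form of the lemma (see~\cite{KS}).

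\begin{theorem}[Szemer\'edi]\label{th:reg}
For every $\eta>0$, there exists $M_0$ with the following property. Let a graph on $N\geq M_0$ vertices be given, with a partition of its vertex set into two parts. Then all but at most $\eta N$ vertices can be partitioned into $M$ clusters of equal size, each contained in one of the two parts, such that $1/\eta\leq M\leq M_0$ and at most $\eta^2M^2$ pairs of clusters are not $\eta$-regular.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:small}]
We may assume that $\eps\leq1$. Set $\beta=\eps/10$, let $\xi$ be given by Lemma~\ref{l:cone}, and set
\begin{gather*}
K_1=K+3K/\beta,\qquad r=\lceil6K/\beta\rceil,\qquad a=\lceil6rK_1/\beta\rceil,\\
\zeta=\min\{\beta/12,\ \xi/K^2\},\qquad d=\zeta/(2K_1),\qquad\eta=(d/2)^a/(5a).
\end{gather*}
None of these constants depends on $k$. The hypothesis, applied to single vertices, shows that every list has size at least $(\frac25+\eps)k$.

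\medskip\noindent\textbf{Step 1: rare colors.}
A color is \emph{rare} if it belongs to at most $\beta k$ lists. By Hall's theorem, the vertices with at least $\beta k$ rare colors in their lists can be given distinct rare colors. We do this, and we delete these vertices and all rare colors. Each remaining list loses fewer than $\beta k$ colors. At most $3Kk/\beta$ colors remain, so the remaining vertices and colors together number at most $K_1k$.

\medskip\noindent\textbf{Step 2: reserved colors.}
We \emph{reserve} each remaining color independently with probability $\beta$. By the Chernoff bound, for large $k$ there is an outcome in which every list has between $\beta k/3$ and $4\beta k$ reserved colors. Fix such an outcome.

As long as some stable set of $r$ uncolored vertices has an unused reserved color common to its lists, we give it that color. This uses at most $Kk/r\leq\beta k/6$ colors. Let $W$ be the set of vertices that are still uncolored. Each of them has at least $\beta k/6$ unused reserved colors. By double counting, every stable set $S\subseteq W$ satisfies $|S|\beta k/6<rK_1k$, and so $|S|<a$.

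Let $\Gamma$ be the set of unreserved colors, and note that
\begin{equation}\label{eq:lists}
|L(v)\cap\Gamma|\geq|L(v)|-5\beta k\qquad\text{for all }v\in W,
\end{equation}
where $L$ is the original list assignment. It suffices to color all but at most $\beta k/6$ vertices of $W$ from $\Gamma$, since the others can then receive distinct unused reserved colors. In particular, we may assume that $|W|>\beta k/6$.

\medskip\noindent\textbf{Step 3: the reduced graph.}
Let $D$ be the graph on $W\cup\Gamma$ whose edges are the non-edges of $H[W]$ and the pairs $v\gamma$ with $\gamma\in L(v)$. It has $N$ vertices, where $\beta k/6<N\leq K_1k$. Apply Theorem~\ref{th:reg} to $D$ with the parts $W$ and $\Gamma$, and let $m$ be the size of the clusters. Discard the elements that lie in no cluster, and the clusters that lie in more than $\eta M$ irregular pairs. At most $3\eta N$ elements are discarded.

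A pair of retained clusters is \emph{usable} if it is $\eta$-regular and has density at least $d$. We need the usual embedding property.
\begin{itemize}
\item[$(*)$] Given at most $a$ pairwise usable clusters and a subset of size at least $dm$ of each, $D$ has a clique with one element in each subset.
\end{itemize}
To see this, choose the elements one at a time. Each time, take an element adjacent to at least a fraction $d/2$ of each of the remaining subsets, and shrink those subsets to its neighborhood. All subsets keep size at least $(d/2)^am=5a\eta m$, while regularity excludes at most $a\eta m$ choices.

Let $R$ be the graph whose vertices are the retained clusters in $W$, two of them being adjacent if they do \emph{not} form a usable pair. It is non-null because $3\eta N<|W|$. For $P\in V(R)$, let $L_R(P)$ be the set of retained clusters in $\Gamma$ that form a usable pair with $P$. By $(*)$ and Step~2, stable sets of $R$ have size less than $a$. For $U\subseteq V(R)$, let $\widehat U$ be the union of the clusters in $U$.

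An edge of $D$ is \emph{stray} if it does not join the two clusters of a usable pair. Fix $P\in V(R)$, and consider the ordered pairs $(u,x)$ such that $u\in P$ and $ux$ is stray. The element $x$ is discarded, or lies in $P$, or lies in a cluster whose pair with $P$ is irregular or has density less than $d$. So the number of these ordered pairs is at most
\begin{equation}\label{eq:stray}
m(3\eta N+m+\eta Mm+dMm)\leq(5\eta+d)Nm\leq\zeta km .
\end{equation}
Together with~\eqref{eq:lists}, this shows that every $U\subseteq V(R)$ satisfies
\begin{align}
m^2\sum_{P\in U}|L_R(P)|&\geq\sum_{v\in\widehat U}|L(v)|-6\beta k|\widehat U|\geq\tfrac65e_H(\widehat U)+(\tfrac25+4\beta)k|\widehat U|,\label{eq:L}\\
m^2(2e_R(U)+|U|)&\leq2e_H(\widehat U)+(1+\zeta k)|\widehat U|\leq2e_H(\widehat U)+\beta k|\widehat U| .\label{eq:E}
\end{align}
In particular, the lists $L_R(P)$ are non-empty.

Let $(X,Y)$ be a cone of $R$. Every non-edge of $H[\widehat X\cup\widehat Y]$ that meets $\widehat X$ is a stray edge of $D$, and every stable triple of $H[\widehat Y]$ contains a stray edge. By~\eqref{eq:stray}, there are at most $\zeta Kk^2$ such non-edges and at most $\zeta K^2k^3$ such triples. Lemma~\ref{l:cone} therefore gives
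\begin{equation}\label{eq:omega}
m\,\omega^*(R)\leq(1+\beta)k .
\end{equation}

Now let $U$ be given by Theorem~\ref{th:frac} for $(R,L_R)$. By part~(b) of that theorem, \eqref{eq:E}, and~\eqref{eq:omega},
\[
m^2\sum_{P\in U}|L_R(P)|\leq\lambda(R,L_R)\left(\tfrac65e_H(\widehat U)+(\tfrac25+\beta)k|\widehat U|\right).
\]
Comparing this with~\eqref{eq:L}, we see that $\lambda(R,L_R)\geq1$.

\medskip\noindent\textbf{Step 4: rounding.}
We have a random stable set $I_Q$ of $R$ for each retained cluster $Q\subseteq\Gamma$, with $Q\in L_R(P)$ for all $P\in I_Q$. By deleting vertices from these sets at random, we may assume that $\sum_Q\PP(P\in I_Q)=1$ for all $P\in V(R)$.

For each $Q$ and each non-empty stable set $I$ of $R$, we repeat the following $\lfloor(1-d)m\,\PP(I_Q=I)\rfloor$ times. Using $(*)$, we find a clique of $D$ consisting of an unused color $\gamma\in Q$ and one uncolored vertex from each cluster in $I$. These vertices form a stable set of $H$ and have $\gamma$ in their lists, and we color them with $\gamma$. No cluster is used more than $(1-d)m$ times in total, so $(*)$ always applies.

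Each cluster of $R$ is left with at most $dm+M2^M$ uncolored vertices. So the number of uncolored vertices of $W$ is at most
\[
3\eta N+dN+M^22^M\leq\zeta k+M_0^22^{M_0},
\]
which is at most $\beta k/6$ for large $k$. By Step~2, $H$ has an $L$-coloring.
\end{proof}

\section{Proof of Theorem~\ref{th:phi}}\label{sec:phi}

Let $G\in\mathcal G^k\sm\mathcal G$, and set $\ell=1+\log_2k$. As observed in~\cite{PTT}, every induced subgraph of $G$ either belongs to $\mathcal G$ or has a cut-partition of order at most $k$.

We maintain an induced subgraph $H$ of $G$ and a non-empty set $A\subseteq V(H)$ such that every vertex outside $H$ has at most $k$ neighbors in $A$. Initially, $H=G$ and $A=V(G)$. A vertex $x\in N_G(A)$ has \emph{weight} $\ell$ if $x\in V(H)$, and weight $1+\log_2|N_G(x)\cap A|$ otherwise. All other vertices have weight zero. Let $\Phi$ be the total weight, and let $n=|N_G(A)|$. Non-zero weights lie between $1$ and $\ell$, so $0\leq\Phi\leq\ell n$.

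As long as $H\notin\mathcal G$, take a cut-partition $(P,Q,S)$ of $H$ of order at most $k$. If one of $P$ and $Q$ is disjoint from $A$, we delete it from $H$. This preserves our requirement, does not change $n$, and does not increase $\Phi$. Otherwise, both
\[
(H[P\cup S],\,A\cap P)\qquad\text{and}\qquad(H[Q\cup S],\,A\cap Q)
\]
satisfy the requirement, and we \emph{split} by moving to the one of smaller total weight.

Consider a split. Only vertices of $S$ can enter $N_G(A)$, and they contribute at most $k\ell$ to the new weight. Let $x\in N_G(A)\sm S$ have weight $w$. If $x$ has neighbors in at most one of $A\cap P$ and $A\cap Q$, then its average weight over the two options is at most $w/2\leq w-\frac12$. If it has neighbors in both, then $x\notin V(H)$, and its average weight is at most $w-1$ by the concavity of the logarithm. The new values therefore satisfy
\[
n'\leq n+k\qquad\text{and}\qquad\Phi'\leq\Phi-\tfrac12n+k\ell .
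\]

We claim that $n\leq10k\ell$ when the process stops. We may assume that the final value exceeds $4k\ell$. Consider the last split that starts with $n\leq4k\ell$. Just after it, $n\leq5k\ell$ and $\Phi\leq5k\ell^2$. Every later split lowers $\Phi$ by at least $k\ell$, so there are at most $5\ell$ of them. Each raises $n$ by at most $k$, which proves the claim.

At the end, $H\in\mathcal G$, and so $G[A]\in\mathcal G$. The first step of the process is a split, and the side that it discards is disjoint from the final set $N_G[A]$. Hence $(A,\,V(G)\sm N_G[A],\,N_G(A))$ is a cut-partition of $G$ of order at most $10k\ell$. \qed

\end{document}
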